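\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Top Mass Analyses without a Production Model\\ or a Fragmentation Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the decay $t\to bl\nu$, observed through the charged lepton and one fragment of the $b$ quark. We prove that there are sum rules for $m_t$ which hold inside any acceptance window, for every production mechanism, top polarization and fragmentation function. They are exact for a $W$ boson of finite width. They also allow for QCD corrections to the decay at any fixed order, given the standard holonomic property of Feynman integrals. Generically they determine $m_t$ with an error falling as the inverse square root of the number of events. For a narrow $W$ we obtain explicit mass formulae. No data are analysed. An appendix deals with ``slow'' leptons and with wrong pairings.
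\end{abstract}

\section{INTRODUCTION}

The ATLAS and CMS Collaborations have together measured $m_t=172.52\pm0.33$ GeV \cite{comb}. Event-by-event likelihood methods for this mass go back to Kondo \cite{kondo} and to Dalitz and Goldstein \cite{dg92}. In 1995 the latter authors obtained $172^{+2}_{-4}$ GeV from seven $l^\pm4\,$jets events and $156^{+7}_{-6}$ GeV from four dilepton events \cite{dg95}. Besides the decay amplitude, their likelihood needs parton distributions, a production cross section, a transverse momentum distribution for the pair, and corrected jet energies. One of their events moved by 10 GeV according to the treatment of the transverse momentum.

Inputs of these two kinds, one describing production and the other the energy of the $b$ quark, are still needed. The $b$-jet energy scale is the largest systematic uncertainty in ref.~\cite{comb}. Replacing the jet by a $J/\psi$ \cite{khar,atlas} exchanges this for a dependence on fragmentation and showering, whose parameters must be known to 1--10\% for an accuracy of 0.5 GeV \cite{cfk}.

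Several methods remove some of these inputs. The weight functions of Kawabata {\it et al.} \cite{kawa} have zero mean at the true mass for any distribution of top velocities. They assume no polarization along the boost, and the leptons lost to cuts must be restored by simulation, which gave the largest uncertainty in that study. The energy peak method \cite{afk} assumes unpolarized tops, and needs either the jet energy scale or, in its decay length version \cite{decay}, the fragmentation function. Kinematic endpoints \cite{cms} are independent of production, but depend on the jet energy scale. That scale can be fitted along with the mass \cite{fiedler}, within a model of the events. We know of no published method which is independent of production, polarization and fragmentation together, and which remains exact under cuts.

We show here that such a method exists. The pair formed by the lepton and the fragment has six momentum components, whereas the unknown function depends on only four variables: the top velocity and the momentum fraction of the fragment. We prove that the observed distribution obeys a differential equation in consequence (Section 3), and that this equation depends on $m_t$ (Section 4). Being local, it is unaffected by cuts. Section 5 gives explicit formulae for a narrow $W$. The improvement lies in the assumptions needed to determine $m_t$; we offer no new numerical value.

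The use of weights with zero mean is due, in this context, to ref.~\cite{kawa}, and has a general statistical form in ref.~\cite{bon}. Differential equations for the range of an integral transform go back to John \cite{john}. The dimension count which we adapt is that of Bernstein \cite{bern} and Zeilberger \cite{zeil}.

\section{The Description of ``$l^\pm j$'' Events}

We write $m$ for $m_t$, and $M$ and $\Gamma>0$ for the known mass and width of the $W$. An event supplies the momentum $l$ of the lepton from the $W$, and the momentum $j$ of a fragment of the $b$ quark from the same top. The fragment may be a $B$ hadron, a $J/\psi$ or a slow lepton; at Born level it may also be the $b$ jet. Single lepton, dilepton and single top events are treated alike. We make three idealizations.
\begin{enumerate}
\item[(i)] The top is narrow, so that its decay depends on the rest of the event only through its velocity $v=t/m$ and polarization vector $s$.
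\item[(ii)] The momenta $l$ and $j$ are null, and $j=xb$, where $b$ is the momentum of the fragmenting parton. This is collinear factorization at leading power \cite{mele}.
\item[(iii)] The lepton momentum and the direction of $j$ are measured accurately, and efficiencies are known.
\end{enumerate}
The mean of an observable $\psi(l,j)$ then has the form
\begin{equation}
\langle\psi\rangle=\sum_r\int d\rho_r(v,s,x)\int d\Gamma_r(l,b\,|\,v,s)\,\psi(l,xb).\label{model}
\end{equation}
The index $r$ runs over a finite list of perturbative orders and fragmenting partons, $r=0$ being the Born term. The measures $\rho_r$ contain the production law, the fragmentation functions, the energy response for $j$, and the powers of $\alpha_s$. We assume only that they are finite and have bounded support. In particular, $x$ may be correlated with $v$ and $s$.

A {\it window} is any non-empty open set of pairs $(l,j)$ with $l\cdot j>0$ which pass the cuts. A {\it test function} is smooth, with compact support in the window. A property is {\it generic} if it holds whenever a certain non-zero continuous linear functional of the $\rho_r$ does not vanish.\footnote{If each $\rho_r$ is restricted to be the product of a power of $\alpha_s$, a production law and a fragmentation function, such a functional is still not identically zero, as we see by concentrating the last two factors near a point.}

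The decay is described by the invariants
\begin{equation}
a=2t\cdot l,\qquad h=2t\cdot b,\qquad \mu=2l\cdot b,\qquad \kappa=ah-m^2\mu\ge0,
\end{equation}
and by four spin structures, $e_0=1$, $e_1=2s\cdot l$, $e_2=2s\cdot b$ and $e_3\propto\epsilon(t,s,l,b)$. The measure $d^3l\,d^3b/(l^0b^0)$ is a constant times $da\,dh\,d\mu$ times the uniform measure on orientations in the top rest frame. Denoting the average over orientations by a bar, we have
\begin{equation}
\int d\Gamma_r\,\psi=\sum_{i=0}^3\int da\,dh\,d\mu\;k_{ri}(a,h,\mu)\,\overline{e_i\psi}.\label{rate}
\end{equation}
The $k_{ri}$ are distributions on $a,h,\mu>0$, supported in $\kappa\ge0$. The averages are smooth up to $\kappa=0$, since a smooth even function of an angle is a smooth function of its square \cite{whit}.

For the Born term, the squared amplitude is proportional to $[(t\mp ms)\cdot l]\,(b\cdot\nu)$ times a Breit--Wigner factor \cite{jk}. With $\Phi=(t-l-b)^2=m^2-a-h+\mu$, this gives
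\begin{equation}
k_{00}\propto\frac{a(m^2-a)\,\theta(m^2-a)\,\theta(m^2-h)}{(m^2-h-M^2)^2+M^2\Gamma^2}\,\delta(\Phi),\label{born}
\end{equation}
together with $k_{01}=\mp mk_{00}/a$ and $k_{02}=k_{03}=0$.

To construct the sum rules we need one property of these distributions. Apply to $k_{ri}$ all monomials of total degree at most $n$ in $a,h,\mu,\partial_a,\partial_h,\partial_\mu$. We require that
\begin{center}
(H)\quad the span of the results has dimension $O(n^3)$.
\end{center}
This is Bernstein's definition of a holonomic distribution \cite{bern,oaku1}.

The Born term satisfies (H). In the affine coordinates $(\Phi,a,h)$, it is a product of three distributions in one variable each. Each factor is annihilated by a non-zero operator with polynomial coefficients, of degree $n_1$ say. Its span therefore has dimension at most $\binom{n+2}{2}-\binom{n-n_1+2}{2}=O(n)$, and the product has $O(n^3)$.

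For radiative corrections we take (H) as a hypothesis, for the following reasons. Feynman integrals satisfy holonomic systems \cite{kk}. If $f$ is a real polynomial and $\varphi$ is locally integrable and holonomic, every Laurent coefficient of $f_+^\epsilon\varphi$ in $\epsilon$ is holonomic \cite{oaku2}. Sums, derivatives, and integrals over variables in which the support is compact also preserve the property \cite{oaku1}. These are the operations from which dimensionally regularized decay rates are built. Our results for the Born term with finite $W$ width do not depend on this hypothesis.

\section{The Sum Rules for ``$l^\pm j$'' Events and Analysis Procedure}

Write $l$ and $j$ in terms of Weyl spinors $\lambda$ and $\eta$, and let
\[
X=\lambda\cdot\frac{\partial}{\partial\eta},\qquad Y=\eta\cdot\frac{\partial}{\partial\lambda},
\]
with complex conjugates $\bar X$ and $\bar Y$. We use the four real operators
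\begin{equation}
L=l\cdot\frac{\partial}{\partial l},\quad B=j\cdot\frac{\partial}{\partial j},\quad
U=\frac{Y\bar Y}{2\,l\cdot j},\quad V=\tfrac12(YX+\bar Y\bar X).
\end{equation}
They are unchanged by the phases of the spinors, so they act on functions of $(l,j)$. They contain no mass, and they commute with Lorentz transformations and with the rescaling $j\to xj$. Their transposes for the invariant measure are
\[
L^T=-L-2,\qquad B^T=-B-2,\qquad U^T=U,\qquad V^T=V+L-B.
\]
By an {\it operator of degree at most $n$} we mean a combination
\begin{equation}
P=\sum_{i_1+i_2+2i_3+2i_4\le n}C_{i_1i_2i_3i_4}\,L^{i_1}B^{i_2}U^{i_3}V^{i_4}\label{P}
\end{equation}
with real constant coefficients. We call it non-zero if some coefficient is non-zero.

We first find how $P$ acts on the decay rate, taking $j=b$. The momentum $t$ has components $a=\langle\lambda|t|\lambda]$, $h=\langle\eta|t|\eta]$, $c=\langle\lambda|t|\eta]$ and $\bar c$, with $c\bar c=\kappa$. Then
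\[
Xh=c,\quad X\bar c=a,\quad Ya=\bar c,\quad Yc=h,
\]
while $X$ annihilates $a,c,\mu$ and $Y$ annihilates $h,\bar c,\mu$. For a function $F(a,h,\mu)$ we have $\bar YF=c\,\partial_aF$, $XF=c\,\partial_hF$ and $Y(cF)=\partial_a(\kappa F)$. On such functions, therefore,
\begin{equation}
L=a\partial_a+\mu\partial_\mu,\quad B=h\partial_h+\mu\partial_\mu,\quad
U=\mu^{-1}\partial_a\kappa\,\partial_a,\quad V=\partial_a\kappa\,\partial_h.\label{red}
\end{equation}

The components $a_s,h_s,c_s,\bar c_s$ of $s$ obey the same rules. We have $e_1=a_s$ and $e_2=h_s$, and we take $e_3=i(c\bar c_s-\bar cc_s)$. The condition $s\cdot t=0$ reads $c\bar c_s+\bar cc_s=ah_s+ha_s$. It follows that every phase-independent polynomial in these components, at most linear in $s$, is a combination of the $e_i$ with coefficients polynomial in $a,h,\mu$. Hence
\begin{equation}
P\sum_ie_iF_i=\sum_ie_i\,(QF)_i,\label{Q}
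\end{equation}
where $Q$ is a $4\times4$ matrix of differential operators in $(a,h,\mu)$, linear in the coefficients of $P$. Only $U$ brings in a denominator, and $\partial_\mu$ occurs only as $\mu\partial_\mu$. Thus $\mu^nQ$ has polynomial coefficients, and its total degree is $O(n)$.

\medskip\noindent{\bf Result 1.} {\it Assume (H). For each mass $m$ there is a non-zero operator $P_m$ of the form (\ref{P}) such that, if $m$ is the true mass,
\begin{equation}
\langle P_m^T\chi\rangle=0\label{sum}
\end{equation}
for every window, every test function $\chi$ and all measures $\rho_r$.}

\medskip\noindent{\it Proof.} Consider the linear map which sends the coefficients of $P$ to the finite list of distributions $\mu^n(Qk_r)_i$, where $k_r=(k_{r0},\dots,k_{r3})$. The number of coefficients grows as $n^4/96$. By (H), the image lies in a space of dimension $O(n^3)$. For large $n$ the map therefore has a non-zero null vector $P_m$, and $Qk_r=0$ for every $r$.

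Now multiply eq.~(\ref{Q}) by a test function $\psi$ and integrate over $(l,b)$, with the $F_i$ smooth and compactly supported in $\kappa>0$. Since the $F_i$ are arbitrary, the averages $\overline{e_iP^T\psi}$ are obtained from the averages $\overline{e_i\psi}$ by applying $Q^T$. This holds for $\kappa>0$, and by smoothness for $\kappa\ge0$. Equation (\ref{rate}) then gives
\begin{equation}
\int d\Gamma_r\,P^T\psi=\sum_i\int da\,dh\,d\mu\;(Qk_r)_i\,\overline{e_i\psi},\label{transfer}
\end{equation}
which vanishes for $P=P_m$.

Finally, $P_m^T$ commutes with rescaling of $j$. Hence $(P_m^T\chi)(l,xb)=P_m^T\psi(l,b)$, where $\psi(l,b)=\chi(l,xb)$. The inner integral in eq.~(\ref{model}) thus vanishes separately for each $r,v,s$ and $x$. \hfill$\square$

\medskip
The analysis procedure is to choose $\chi$, to sum the weight $w_m=P_m^T\chi$ over the events, and to find the trial mass at which this sum is zero. The weight is bounded and vanishes outside the window, so no event which fails the cuts is needed. It does not depend on $\alpha_s$, since each order is annihilated separately. The function $\chi$ may also depend on the rest of the event, including the decay products of a second top. Conditioning on these only changes the $\rho_r$, so spin correlations are allowed for.

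\section{The Analysis Procedure in the Light of the Born Amplitude}

Result 1 would be of no use if the same sum rule held for every mass. The $W$ pole in the Born amplitude prevents this.

\medskip\noindent{\bf Result 2.} {\it Let $P$ be a non-zero operator of degree at most $n$. Apart from at most $n/2$ values of the true mass, every window contains a test function $\chi$ for which $\langle P^T\chi\rangle\ne0$ generically.}

\medskip\noindent{\it Proof.} Let $n_0\le n$ be the highest degree present in $P$. Replace the operators in the terms of that degree by commuting variables, to form a non-zero polynomial $\pi(L,B,U,V)$.

Suppose that, for a true mass $m$, the unpolarized Born rate (\ref{transfer}) vanishes for every $\psi$. Then $Qk_{00}=0$ in the interior of the Dalitz region, where $Q$ is now the scalar operator built from eq.~(\ref{red}). In the coordinates $(\Phi,h,\mu)$, write
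\[
Q=\sum_{i_1+i_2+i_3\le n_0}g_{i_1i_2i_3}(\Phi,h,\mu)\,\partial_\Phi^{i_1}\partial_h^{i_2}\partial_\mu^{i_3}.
\]
Then $Qk_{00}=\sum_iR_i(h,\mu)\,\delta^{(i)}(\Phi)$, with rational functions $R_i$. These vanish on an open set, and so vanish identically.

The coefficient of $\delta(\Phi)$ in eq.~(\ref{born}) has a simple pole at
\[
h=\Delta_*\equiv m^2-M_*^2,\qquad M_*^2\equiv M^2+iM\Gamma,
\]
with residue proportional to $(M_*^2+\mu)(\Delta_*-\mu)$. A term of $Q$ contributes to $R_i$ only if $i_1\ge i$, and it produces a pole of order at most $i_2+1$. A pole of order $n_0-i+1$ in $R_i$ can therefore come only from $(i_1,i_2,i_3)=(i,n_0-i,0)$. It follows that
\[
g_{i,\,n_0-i,\,0}(0,\Delta_*,\mu)=0\qquad\text{for all }i\text{ and }\mu.
\]
In other words, the terms of order $n_0$ in $Q$ vanish at $\Phi=0$, $h=\Delta_*$ when we replace $(\partial_\Phi,\partial_h,\partial_\mu)$ by $(p,q,0)$, for any $p$ and $q$.

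In the original coordinates this replacement is $(\partial_a,\partial_h,\partial_\mu)\to(-p,\,q-p,\,p)$. At the point in question, $a=M_*^2+\mu$ and $\kappa=M_*^2(\Delta_*-\mu)$. By eq.~(\ref{red}), $\pi$ must vanish at
\begin{align*}
L&=-pM_*^2, & B&=\Delta_*(q-p)+\mu p,\\
U&=p^2M_*^2(\Delta_*-\mu)/\mu, & V&=p(p-q)M_*^2(\Delta_*-\mu).
\end{align*}
Put $S=L^2+M_*^2U$. Then $\mu/\Delta_*=L^2/S$ and $\Delta_*(p-q)=\mu p-B$, so that
\begin{equation}
V=\frac{M_*^2\,LBU}{S}+(m^2-M_*^2)\,\frac{L^4U}{S^2}.\label{root}
\end{equation}
As $p,q,\mu$ range over complex values, $(L,B,U)$ fills an open set. The rational function (\ref{root}) is therefore a root of $\pi$, regarded as a polynomial in $V$. Different masses give different roots, and the degree of $\pi$ in $V$ is at most $n/2$. Our supposition can thus hold for at most $n/2$ masses.

For any other mass, some $\psi$ gives a non-zero Born rate. Lorentz transformations and rescalings of $j$ act transitively on the pairs with $l\cdot j>0$, so the images of the window cover the support of $\psi$. By a partition of unity, we may suppose that $\psi$ is supported in one such image. Transforming it back gives a test function $\chi$ in the window. For this $\chi$, the inner integral of $P^T\chi$ in eq.~(\ref{model}), with $r=0$, is a continuous function of $(v,s,x)$ which is not identically zero. \hfill$\square$

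\medskip
To assign an error to the mass, we need the sum rule to pass through zero with non-zero slope.

\medskip\noindent{\bf Result 3.} {\it Assume (H), and that the rates (\ref{rate}) of test functions are continuously differentiable in $m$ at fixed $v$ and $s$, as they are for the Born term. For an open dense set of true masses, $P_m$ can be chosen continuously differentiable in the trial mass, and $\chi$ can be chosen in any window, so that the slope $\Sigma=\langle\partial_mw_m\rangle$ at the true mass is generically non-zero.}

\medskip\noindent{\it Proof.} Let $I_m$ be the space of operators of degree at most $n$ for which all the rates (\ref{transfer}) vanish at mass $m$. It is defined by linear equations whose coefficients are continuously differentiable in $m$. For each $n$, the set of masses with $I_m\ne0$ is closed, and by Result 1 these sets cover all masses. By Baire's theorem, any interval contains a smaller one on which $I_m\ne0$ for a fixed $n$. Near a point of this interval where $\dim I_m$ is least, the dimension is constant, and Cramer's rule gives a continuously differentiable basis.

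Suppose that the derivatives of all the basis elements lay in $I_m$ throughout an interval. The basis would then obey a linear differential equation, and its span would be constant. One non-zero operator would give a vanishing Born rate for a continuum of masses, contrary to the proof of Result 2. Hence some basis element has $\partial_mP_m\notin I_m$ at some point, and so on a subinterval. The last paragraph of the proof of Result 2, applied to $\partial_mP_m$, supplies $\chi$. \hfill$\square$

\medskip
Now take $\mathcal N$ independent events distributed according to eq.~(\ref{model}), and suppose that $\Sigma\ne0$. The weights are bounded and continuously differentiable in $m$, so the usual theory of estimating equations applies \cite{vdv}. The sum of the weights has a consistent root, which is asymptotically normal about the true mass with variance
\begin{equation}
\frac{\langle w_m^2\rangle}{\mathcal N\,\Sigma^2}.\label{var}
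\end{equation}
Both $\Sigma$ and $\langle w_m^2\rangle$ can be measured from the events themselves, so genericity need not be taken on trust.

This also bears on likelihood methods such as that of ref.~\cite{dg95}. Let the $\rho_r$ depend on any number of free parameters, in a family whose score functions exist. Differentiating eq.~(\ref{sum}) shows that $w_m$ is uncorrelated with the scores of these parameters, and has covariance $-\Sigma$ with the score of $m$. By the Cauchy--Schwarz inequality, the Fisher information on $m$ which remains after fitting the parameters is at least $\Sigma^2/\langle w_m^2\rangle$ per event. This bound does not deteriorate as more parameters are set free.

Some restriction to generic production is unavoidable. At Born level, let unpolarized tops be spread over a large ball with the measure $d^3v/v^0$, and let $x$ be bounded and independent of $v$. Only a bounded set of velocities contributes to a window with compact closure in $l\cdot j>0$, so the edge of the ball is not seen there. Since $d^3v/v^0=da\,dh\,d\phi/(2m^2\mu)$, with $\phi$ an azimuth, the density of pairs in the window is proportional to $1/\mu_j$ times the probability density of $\mu_j\equiv2l\cdot j=x\mu$. Now take two masses, and for each let $x$ be distributed as a fixed multiple of the variable $\mu$ belonging to the other. The two samples have the same shape in the window, and no method can distinguish them.

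\section{The Analysis of Events with a Narrow $W$ Boson}

The operator $P_m$ is found by linear algebra, and its degree may be large. In a simpler setting we can write down mass formulae directly. In this section we keep only the Born term, let $\Gamma\to0$, and take $x$ to be independent of the other variables, with an unknown distribution whose upper end $x_{\max}$ is finite. Production and polarization remain arbitrary.

Put $\Delta=m^2-M^2$ and $z=\mu/\Delta$, so that $h=\Delta$ and $a=M^2+z\Delta$. In the top rest frame, the polarization enters eq.~(\ref{rate}) only through a factor depending on the lepton direction. The variable $z$ therefore has density proportional to $(1-z)(M^2+z\Delta)$ on $(0,1)$, and the azimuth of $b$ about the lepton is uniform. Both are independent of $t$, of $s$, and of the laboratory direction $\hat l=l/E$, where $E$ is the lepton energy.

Using components transverse to the lepton, define
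\[
T=t\cdot\hat l,\qquad {\bf y}={\bf t}_\perp/T,\qquad {\bf u}={\bf j}_\perp/(j\cdot\hat l).
\]
The vector $\bf u$ depends only on the direction of $j$. We have $E=a/2T$ and $h=(\mu/a)(T^2|{\bf u}-{\bf y}|^2+m^2)$. With $E_0=m^2/2T$, these give
\begin{equation}
E=E_0[1-\gamma_1(1-z)],\qquad
{\bf u}={\bf y}+2E_0\sqrt{\gamma_2(1-z)/z}\;{\bf e},\label{circle}
\end{equation}
where
\begin{equation}
\gamma_1=1-M^2/m^2,\qquad\gamma_2=M^2/m^4.
\end{equation}
The unit vector $\bf e$ is uniformly distributed, because the Lorentz transformations which preserve the lepton direction act on $\bf u$ by translations, rotations and dilations. The circle in eq.~(\ref{circle}) is a form of the ellipse of ref.~\cite{dg92}.

Consider first a sample with no cuts. Since $\mu_j=x\mu$ and $1/E=2T/a$, the means of $x$ and $T$ cancel from the ratio
\[
R\equiv\frac{\langle\mu_j/E\rangle}{\langle\mu_j\rangle\langle1/E\rangle}
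=\frac{\langle\mu/a\rangle}{\langle\mu\rangle\langle1/a\rangle}.
\]
The density of $z$ gives $\langle\mu/a\rangle/\langle1/a\rangle=\Delta/3$ and $\langle\mu\rangle=\Delta(m^2+M^2)/[2(m^2+2M^2)]$. Hence
\begin{equation}
\frac{m^2}{M^2}=\frac{4-3R}{3R-2}.\label{closed}
\end{equation}

To allow for cuts, let $\chi$ and $\chi_0\ge0$ be smooth functions of $(E,{\bf u},\hat l)$, compactly supported among the accepted lepton momenta and fragment directions. There may also be a threshold on the momentum of $j$. We require that, on these supports, it removes only events with $\mu_j<\mu_c$, for some $\mu_c<x_{\max}\Delta$. Let $\sigma[\chi]$ be the mean of $\chi(E_0,{\bf y},\hat l)$ before cuts, and suppose that $\sigma[\chi_0]>0$. From the accepted events, form
\[
[\chi]_N=\frac{\langle\mu_j^N\chi\rangle}{\langle\mu_j^N\chi_0\rangle}.
\]

\medskip\noindent{\bf Result 4.} {\it With $A=-\gamma_1E\,\partial_E+\gamma_2E^2\nabla_{\bf u}^2$, we have, as $N\to\infty$,}
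\begin{equation}
N\big([\chi]_N-[\chi]_{2N}\big)=[A\chi]_N-[\chi]_N[A\chi_0]_N+O(1/N).\label{high}
\end{equation}

\noindent{\it Proof.} Insert eq.~(\ref{circle}) into $\chi$, average over $\bf e$, and expand about $z=1$. A mean over a circle of radius $r$ adds $\tfrac14r^2\nabla^2\chi+O(r^4)$, so the result is
\[
\chi+(1-z)A\chi+O((1-z)^2),
\]
evaluated at $(E_0,{\bf y},\hat l)$. The remainder is uniform for $z\ge\tfrac12$, because $E_0\le Em^2/M^2$ is bounded on the support of $\chi$.

When the density of $z$ is weighted by $z^N$, the mean of $1-z$ is $2/N+O(N^{-2})$ and that of $(1-z)^2$ is $O(N^{-2})$. The range $z<\tfrac12$ contributes an exponentially small amount. By independence,
\[
\langle\mu_j^N\chi\rangle=K_N\Big(\sigma[\chi]+\frac2N\,\sigma[A\chi]+O(N^{-2})\Big),\qquad K_N=\langle x^N\rangle\Delta^N\langle z^N\rangle.
\]
The threshold changes the left side by at most $\mu_c^N\sup|\chi|$. This is exponentially small compared with $K_N$, since $K_N^{1/N}\to x_{\max}\Delta$. The unknown $K_N$ cancels on division by the same expression for $\chi_0$, leaving
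\[
[\chi]_N=[\chi]_\infty+\frac2N\big([A\chi]_\infty-[\chi]_\infty[A\chi_0]_\infty\big)+O(N^{-2}).
\]
Subtracting this at $2N$ from its value at $N$ gives eq.~(\ref{high}). \hfill$\square$

\medskip
Two choices of $\chi$ give two linear equations for $\gamma_1$ and $\gamma_2$, with measured coefficients. In the limit of large $N$, their solution yields
\begin{equation}
m^2=(1-\gamma_1)/\gamma_2,
\end{equation}
without even using the value of $M$. The limiting determinant vanishes for all choices of $\chi$ only if some non-zero combination $A'$ of $E\partial_E$ and $E^2\nabla_{\bf u}^2$ satisfies $\sigma[A'\chi]={\rm const}\times\sigma[\chi]$ for every $\chi$. The production law would then have to obey a particular differential equation throughout the accepted region.

\section{Summary of Conclusions}

Our findings are the following.

(1) Under the idealizations (i)--(iii), exact sum rules for $m_t$ exist in every acceptance window. They need none of the production inputs or $b$-energy corrections of ref.~\cite{dg95}. They also dispense with the assumptions on polarization, cuts and fragmentation made in refs.~\cite{kawa,afk,decay}. This is proved for the Born decay with finite $W$ width, and for any fixed order of QCD given (H).

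(2) The sum rules of a given operator hold identically for only finitely many masses. For generic production and an open dense set of masses, they yield an estimator with the variance (\ref{var}). The restriction on production cannot be removed altogether.

(3) For a narrow $W$ at Born level, $m_t$ is given by eq.~(\ref{closed}) in the absence of cuts, and by eq.~(\ref{high}) in their presence, whatever the bounded fragmentation function.

(4) We have not computed the coefficients of $P_m$ or the size of the variance (\ref{var}). High derivatives and high moments may both be statistically expensive, and we make no claim to reach the precision of ref.~\cite{comb}. The top width, power corrections to fragmentation, lepton and angular resolution, and cuts acting on gluons radiated in the decay all lie outside the results proved here.

\section*{APPENDIX}

Dalitz and Goldstein asked whether a ``slow'' muon in one dilepton event was a secondary lepton, from $b$ decay, or a tertiary lepton, from the subsequent charm decay \cite{dg95}. Their answer needed a fragmentation model, branching fractions and a mixing probability. When such a lepton is used as the fragment $j$, the question need not be settled. Within (ii), which neglects the lepton's momentum transverse to the parent parton, these possibilities differ only in the distribution of $x$. Any mixture of them is included in eq.~(\ref{model}).

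It does matter that $l$ and $j$ come from the same top, and the freedom in $\chi$ allows this to be enforced. Suppose that $x\le1$, and that we have a rough bound $m<m_1$. A correct pair then satisfies $2l\cdot j\le m^2<m_1^2$. In a dilepton event, let $l'$ be the other lepton, and replace $\chi$ by
\[
\chi(l,j)\,f(2l'\cdot j),
\]
where $f$ is smooth and vanishes when its argument is below $m_1^2$. The operator $P_m^T$ acts on this product at fixed $l'$.

If $j$ belongs with $l$, then $l'$ is part of the rest of the event, and Result 1 applies. If $j$ belongs with $l'$, then $f$ vanishes in a neighbourhood of the event, and the weight is zero. Wrong pairings therefore cause no bias. In a single lepton event with a fragment $j'$ from the second top, the factor $f(2l\cdot j')$ has the same effect. Fragments which come from neither top, and non-top backgrounds, must still be subtracted.

\end{document}
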